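\documentclass[11pt]{amsart}

\usepackage[a4paper,centering]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\conv}{\operatorname{conv}}

\title[Linear bounds for projective polytopes]{Linear bounds for the number of vertices of projective polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take $n$ points in general position in $\R^d$.

How many of them are we sure to turn into vertices of the convex hull by a well-chosen permissible projective transformation?

Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in denoted this number by $H_0(n,d)$ and obtained upper bounds which, for $d\ge4$, grow linearly with $n$. We show that $2d+1\le H_0(n,d)\le 10d-6$ for all $d\ge2$ and $n\ge 2d+1$. The upper bound comes from Lawrence oriented matroids built on a binary word without long approximate repetitions. The lower bound holds for topes in all simple arrangements of pseudohyperplanes, and it proves a conjecture of these authors in dimension $3$. We also derive bounds for faces of every dimension and for minimal Radon partitions.
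\end{abstract}

\maketitle

\section{Introduction}

We are interested in the following question.

\begin{quote}
Does every large enough set of points in general position in $\R^d$ have a projective image whose convex hull has many vertices?
\end{quote}

By a \emph{projective transformation} we mean a nonsingular map $T(x)=\frac{Bx+b}{\langle c,x\rangle+\delta}$. It is \emph{permissible} for $X\subset\R^d$ when its denominator has no zero on $X$. Write $f_k(P)$ for the number of $k$-faces of a polytope $P$. Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in \cite{GMR} introduced
$$h_k(X,d)=\max_T f_k(\conv(T(X)))\qquad\text{and}\qquad H_k(n,d)=\min_X h_k(X,d),$$
where $T$ is permissible for $X$, and $X$ runs over the sets of $n$ points in general position in $\R^d$. Allowing singular maps would not change these numbers: a singular map is a nonsingular one followed by an affine map, and an affine map does not increase face numbers.

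We answer the question in the negative in every dimension, and we determine $H_0(n,d)$ up to a factor less than $5$.

\subsection{Context and results}

\subsubsection{McMullen's problem}
McMullen asked for the largest $n=\nu(d)$ such that $H_0(n,d)=n$. For $d\ge2$ it is known that
$$2d+1\le\nu(d)<2d+\left\lceil\frac{d+1}{2}\right\rceil .$$
The first inequality is due to Larman \cite{Larman} and the second to Ram\'irez Alfons\'in \cite{RA}. Larman conjectured that $\nu(d)=2d+1$. This holds for $d=2,3$ \cite{Larman} and for $d=4$ \cite{FLS}.

For larger $n$, the best bounds we know of are those of \cite{GMR}. Theorem 1 of that paper gives
\begin{equation}\label{eq:old-small}
H_0(n,2)=5\ \text{ for } n\ge5,\qquad H_0(n,3)\le7\ \text{ for } n\ge7,
\end{equation}
and
\begin{equation}\label{eq:old-large}
H_0(n,d)\le n-2-\left\lfloor\frac{n-2d-3}{d-2}\right\rfloor\quad\text{for } d\ge4,\ n\ge 3d+1.
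\end{equation}
Its Annex replaces the denominator $d-2$ by $d/2$ when $d$ is even. In both forms, the right-hand side of \eqref{eq:old-large} is larger than $(1-2/d)n$. Our main result removes the dependence on $n$ and supplies a lower bound of the same order.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $n\ge 2d+1$ be integers. Then,
$$2d+1\le H_0(n,d)\le 10d-6.$$
Moreover,
$$H_0(n,d)\left\{\begin{array}{ll}
=2d+1 & \text{ if } d=2,3,\\
\le (2d-3)\lfloor\log_2 d\rfloor+6 & \text{ if } d\ge4.
\end{array}\right.$$
\end{theorem}

The last bound is given by an explicit configuration. It equals $4d$ for $4\le d\le7$, and it is smaller than $10d-6$ for $4\le d\le63$. Our upper bounds carry no information when $n$ does not exceed them. In particular, they do not change the known range of $\nu(d)$.

Let $P_d(n)$ and $C_d(n)$ denote a stacked and a cyclic $d$-polytope with $n$ vertices.

\begin{corollary}\label{cor:faces}
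Let $d\ge2$, $n\ge2d+1$ and $0\le k\le d-1$ be integers. Then,
$$f_k(P_d(2d+1))\le H_k(n,d)\le f_k(C_d(10d-6)).$$
In particular, $H_{d-1}(n,d)\ge d^2+1$. Moreover, $H_2(n,3)=10$ for all $n\ge7$.
\end{corollary}

\subsubsection{Minimal Radon partitions}
Colour $n$ points in general position in $\R^d$ red and blue, and count the $(d+2)$-subsets whose red and blue parts have intersecting convex hulls. Let $r(n,d)$ be the largest count that a suitable colouring achieves for every such point set. By Gale duality \cite[Theorem 2]{GMR},
\begin{equation}\label{eq:gale}
r(d+k+2,d)=H_{k-1}(d+k+2,k).
\end{equation}
Corollary \ref{cor:faces} therefore yields bounds that do not involve the dimension.

\begin{corollary}\label{cor:radon}
Let $k\ge2$ and $d\ge k-1$ be integers. Then,
$$k^2+1\le r(d+k+2,d)\le f_{k-1}(C_k(10k-6)).$$
Moreover, $r(d+5,d)=10$ for all $d\ge2$.
\end{corollary}

\subsubsection{Arrangements of (pseudo)hyperplanes}
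The full-dimensional cells of an arrangement in the projective space $\mathbb P^d$ are its \emph{topes}, and the \emph{size} of a tope is its number of facets. The lower bound in Theorem \ref{thm:main} is the realizable case of our second result.

\begin{theorem}\label{thm:tope}
Let $d\ge2$ and $n\ge2d+1$ be integers. Then, every simple arrangement of $n$ pseudohyperplanes in $\mathbb P^d$ has a tope of size at least $2d+1$.
\end{theorem}

The case $n=2d+1$ is Larman's theorem, extended to oriented matroids by Cordovil and da Silva \cite{CdS}. The case $d=2$ is proved in \cite{GMR} by adding one pseudoline at a time. That induction breaks down for $d\ge3$, where a new hyperplane may cut a tope into two topes of smaller size.

Following \cite{GMR}, let $\bar n(t,d)$ be the largest $n$ for which every simple arrangement of $n$ pseudohyperplanes in $\mathbb P^d$ has a tope of size at least $n-t$.

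\begin{corollary}\label{cor:nbar}
Let $d\ge2$ and $t\ge0$ be integers. Then,
$$2d+1+t\le\bar n(t,d)\le 10d-6+t.$$
Moreover, $\bar n(t,3)=7+t$.
\end{corollary}

The last equality is Conjecture 1 of \cite{GMR}, and Theorem \ref{thm:tope} answers the first half of Question 2 there. Question 3 of \cite{GMR} asks whether $\bar n(t,d)=2d+1+c(d)t$ for some constant $c(d)$. By Corollary \ref{cor:nbar}, the only possible value is $c(d)=1$.

\subsection{Organization of the paper}
Section \ref{sec:basic} recalls the passage from point sets to arrangements and a counting lemma for words. Section \ref{sec:om} contains what we need about oriented matroids, and in particular about Lawrence oriented matroids. The two upper bounds are proved in Section \ref{sec:upper} (Theorems \ref{thm:explicit} and \ref{thm:linear}). In Section \ref{sec:lower} we prove Theorem \ref{thm:tope}, deduce Theorem \ref{thm:main} and its corollaries, and state two questions.

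\section{Two basic results}\label{sec:basic}

Let $X=\{x_1,\dots,x_n\}\subset\R^d$ be in general position, with $n\ge d+1$. Put $y_j=\pm(1,x_j)\in\R^{d+1}$, with any choice of signs. The hyperplanes $y_j^\perp$ form a simple arrangement $\mathcal H_X$. We identify its topes with the vectors $\tau\in\{+1,-1\}^n$ for which some $z\in\R^{d+1}$ satisfies $\tau_j\langle z,y_j\rangle>0$ for all $j$. Thus $\tau$ and $-\tau$ describe the same cell of $\mathbb P^d$.

Let $\tau^k$ be obtained from $\tau$ by reversing its $k$-th sign. We say that $k$ \emph{borders} the tope $\tau$ if $\tau^k$ is also a tope. The size of $\tau$ is the number of such $k$. The next statement is well known, see \cite{CdS}.

\begin{proposition}\label{prop:dictionary}
The number $h_0(X,d)$ is the largest size of a tope of $\mathcal H_X$.
\end{proposition}

\begin{proof}
The signs of the $y_j$ do not affect sizes, so take $y_j=(1,x_j)$. The signs on $X$ of the denominator of a permissible $T$ form a tope $\tau$, and every tope arises in this way. The point $T(x_k)$ is a vertex of $\conv(T(X))$ exactly when some affine function $\varphi$ is negative at $T(x_k)$ and positive on the rest of $T(X)$. Now
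$$\varphi(T(x_j))=\frac{\langle z,y_j\rangle}{\langle c,x_j\rangle+\delta},$$
where $z$ runs over $\R^{d+1}$ as $\varphi$ varies. Hence $T(x_k)$ is a vertex if and only if $\tau^k$ is a tope.
\end{proof}

A \emph{factor} of a word is a block of consecutive letters. We shall use a standard criterion for avoiding factors, see Miller \cite{Miller}. The counting argument below is of the kind used by Rosenfeld \cite{Rosenfeld}.

\begin{lemma}\label{lem:avoid}
Let $\mathcal F$ be a set of nonempty binary words, and suppose that $\sum_{f\in\mathcal F}\beta^{1-|f|}\le2-\beta$ for some $\beta>1$. Then, there are binary words of every length with no factor in $\mathcal F$.
\end{lemma}

\begin{proof}
Let $c_N$ be the number of such words of length $N$, so that $c_0=1$. We prove $c_{N+1}\ge\beta c_N$ by induction. If appending a letter to one of these words creates a factor $f\in\mathcal F$, then $f$ is a suffix, preceded by one of $c_{N+1-|f|}$ words. By the induction hypothesis, $c_{N+1-|f|}\le\beta^{1-|f|}c_N$. Therefore,
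$$c_{N+1}\ge 2c_N-\sum_{f\in\mathcal F}\beta^{1-|f|}c_N\ge\beta c_N.\qedhere$$
\end{proof}

\section{Oriented matroids}\label{sec:om}

\subsection{Simple arrangements}\label{sec:simple}
Simple arrangements of pseudohyperplanes in $\mathbb P^d$ correspond to uniform oriented matroids of rank $d+1$. We refer to \cite[Chapters 4 and 5]{OM} for this correspondence and for the standard facts below.

We lift an arrangement to a centrally symmetric family $E$ of pseudospheres in $\mathbb S^d$, which we simply call \emph{hyperplanes}. Each has a positive and a negative side, so every face has a sign vector. Let $Z(F)$ be the set of hyperplanes containing a face $F$. Then $|Z(F)|=d-\dim F$, and replacing the zeros in the sign vector of $F$ by arbitrary signs gives a face whose closure contains $F$.

A set $S$ of $d-1$ hyperplanes meets in a circle $L_S$, called a \emph{line}. Every other hyperplane crosses $L_S$ in two antipodal vertices. We write $S+a$ for $S\cup\{a\}$. Any subfamily of at least $d+1$ hyperplanes is again a simple arrangement.

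Let $K$ be a closed tope of a simple arrangement with at least $d+1$ hyperplanes.
\begin{enumerate}[({A}1)]
\item Let $v$ be a vertex of $K$ and $a\in Z(v)$. Then $a$ borders $K$, and exactly one edge of $K$ at $v$ is not contained in $a$. This edge lies on $L_{Z(v)\setminus\{a\}}$, and its other endpoint is not on $a$.
\item No hyperplane of the arrangement contains all the vertices of $K$.
\item The tope $K$ contains no pair of antipodal points.
\end{enumerate}
We also need Levi's theorem \cite{Levi} that every simple arrangement of at least three pseudolines has a triangular cell.

\subsection{Lawrence oriented matroids}
These matroids were introduced by Lawrence and Weinberg \cite{LW}. Their analysis by top and bottom travels is due to Ram\'irez Alfons\'in \cite{RA}, and it is also the tool of \cite{GMR}. We reprove the part of it that we use, in a notation suited to counting.

Let $n\ge d+1$, and let $A=(a_{i,j})$ be a matrix with entries $\pm1$, rows $0\le i\le d$ and columns $1\le j\le n$. We record the sign changes along its rows by
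$$a_{i,j}a_{i,j+1}=(-1)^{\sigma_{i,j}},\qquad\sigma_{i,j}\in\{0,1\},\quad 1\le j<n.$$
Every array $(\sigma_{i,j})$ comes from some matrix $A$.

Put $y_j=(a_{i,j}\lambda^{ij})_{0\le i\le d}\in\R^{d+1}$. For $j_0<\dots<j_d$, the diagonal term of $\det(y_{j_0},\dots,y_{j_d})$ carries a higher power of $\lambda$ than any other term. We fix $\lambda$ so large that, for all such indices,
\begin{equation}\label{eq:chirotope}
\operatorname{sign}\det(y_{j_0},\dots,y_{j_d})=\prod_{i=0}^d a_{i,j_i}.
\end{equation}
The $y_j$ then realize the \emph{Lawrence oriented matroid} $M_A$. Writing $y_j=a_{0,j}(1,x_j)$, we get a set $X_A$ of $n$ points in general position in $\R^d$. The topes of $M_A$ are those of $\mathcal H_{X_A}$.

Let $\tau\in\{+1,-1\}^n$. Row $i$ \emph{follows} $\tau$ at $j$ if $a_{i,j}a_{i,j+1}=\tau_j\tau_{j+1}$. A \emph{route} for $\tau$ is a nondecreasing map $\rho:\{1,\dots,n\}\to\{0,\dots,d\}$ such that row $\rho(j)$ follows $\tau$ at $j$ whenever $\rho(j)=\rho(j+1)$. The \emph{top travel} $(p_j)$ and the \emph{bottom travel} $(q_j)$ of $\tau$ are defined by $p_1=0$, $q_n=d$ and
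\begin{align*}
p_{j+1}&=\begin{cases}p_j&\text{if row $p_j$ follows $\tau$ at $j$,}\\ p_j+1&\text{otherwise,}\end{cases}\\
q_{j}&=\begin{cases}q_{j+1}&\text{if row $q_{j+1}$ follows $\tau$ at $j$,}\\ q_{j+1}-1&\text{otherwise.}\end{cases}
\end{align*}

\begin{lemma}\label{lem:travels}
Let $\tau$ be a tope of $M_A$. Then, the following hold.
\begin{enumerate}[(i)]
\item Both travels are routes for $\tau$, and $0\le p_j\le q_j\le d$ for all $j$.
\item Let $\rho$ be a route for $\tau^k$. If $k>1$ and $p_{k-1}=p_k$, then $\rho(k)\ge p_k+1$. If $k<n$ and $q_k=q_{k+1}$, then $\rho(k)\le q_k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the top travel reaches the value $d+1$. For $0\le i\le d+1$, let $j_i$ be the first column where it takes the value $i$. Row $i$ follows $\tau$ at $j_i,\dots,j_{i+1}-2$ but not at $j_{i+1}-1$, so
$$\tau_{j_i}\tau_{j_{i+1}}=-a_{i,j_i}a_{i,j_{i+1}}\qquad(0\le i\le d).$$
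By Cramer's rule and \eqref{eq:chirotope}, the linear dependence $\sum_i\mu_iy_{j_i}=0$ satisfies $\operatorname{sign}(\mu_i\mu_{i+1})=-a_{i,j_i}a_{i,j_{i+1}}$. Hence the numbers $\mu_i\tau_{j_i}$ all have the same sign, which is impossible for a tope. Thus the top travel is a route.

Let $\rho$ be a route for a sign vector that agrees with $\tau$ in columns $1,\dots,j$. Then $\rho(j)\ge p_j$. Indeed, $\rho(1)\ge p_1$, and if $\rho(i)=p_i<p_{i+1}$ with $i<j$, then row $p_i$ does not follow the sign vector at $i$, so $\rho$ increases too. Symmetrically, agreement in columns $j,\dots,n$ gives $\rho(j)\le q_j$. Taking for $\rho$ the top travel shows that the bottom travel never drops below it. This proves (i).

For (ii), suppose that $p_{k-1}=p_k$. By the previous paragraph, $\rho(k)\ge\rho(k-1)\ge p_k$. Row $p_k$ follows $\tau$ at $k-1$, so it does not follow $\tau^k$ there. Hence $\rho(k-1)$ and $\rho(k)$ are not both equal to $p_k$, and $\rho(k)\ge p_k+1$. The other assertion is symmetric.
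\end{proof}

Comparing the definitions of the two travels gives
\begin{equation}\label{eq:parity}
\sigma_{p_j,j}+\sigma_{q_{j+1},j}\equiv(p_{j+1}-p_j)+(q_{j+1}-q_j)\pmod2\qquad(1\le j<n).
\end{equation}

Fix a tope $\tau$. The \emph{level} of column $k$ is $p_k+q_k\in\{0,\dots,2d\}$. The columns of a given level form a \emph{layer}, that is, a possibly empty interval on which both travels are constant. A column, and its layer, is \emph{wide} if $q_k-p_k\ge2$ and \emph{narrow} otherwise. Wide columns have level between $2$ and $2d-2$.

\begin{lemma}\label{lem:narrow}
At most two columns of a narrow layer border $\tau$. For each of the layers of levels $0$ and $2d$, at most one does.
\end{lemma}

\begin{proof}
If $k$ borders $\tau$, then $\tau^k$ is a tope, so it has a route $\rho$ by Lemma \ref{lem:travels}(i). If $k$ is neither the first nor the last column of its layer, then Lemma \ref{lem:travels}(ii) gives $p_k+1\le\rho(k)\le q_k-1$, so $k$ is wide. If $k$ has level $0$ and is not the last column of its layer, it gives $\rho(k)\le-1$, which is absurd. The level $2d$ is symmetric.
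\end{proof}

\section{Upper bounds for $H_0(n,d)$}\label{sec:upper}

By Lemma \ref{lem:narrow}, narrow columns contribute at most $4d$ to the size of a tope, whatever the matrix. It remains to choose $A$ so that there are few wide columns. For the staircase matrices of \cite{RA,GMR}, two distant rows can have the same sign changes over many consecutive columns, and both travels can stay on them. The matrices below prevent this.

\subsection{Small dimension}

\begin{theorem}\label{thm:explicit}
Let $d\ge4$ and $n\ge d+1$ be integers. Then, there is a matrix $A$ such that every tope of $M_A$ has size at most $(2d-3)\lfloor\log_2d\rfloor+6$.
\end{theorem}

\begin{proof}
Let $m=\lfloor\log_2d\rfloor\ge2$. For $0\le i\le d$ we have $\lfloor i/2\rfloor<2^m$. Let $\sigma_{i,1},\sigma_{i,2},\dots$ repeat periodically the $m$ binary digits of $\lfloor i/2\rfloor$.

Consider a wide layer of a tope, with the travels in rows $p$ and $q$. If it had $m+1$ columns, then \eqref{eq:parity} would give $\sigma_{p,j}=\sigma_{q,j}$ for $m$ consecutive values of $j$. This would force $\lfloor p/2\rfloor=\lfloor q/2\rfloor$, contrary to $q-p\ge2$. So a wide layer has at most $m$ columns.

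Together with Lemma \ref{lem:narrow}, this shows that each of the $2d-3$ levels $2,\dots,2d-2$ contributes at most $m$ to the size. The levels $0,1,2d-1,2d$ contribute at most $1+2+2+1$.
\end{proof}

\subsection{High dimension}
To remove the logarithm, we take $\sigma_{i,j}=w_{i+j}$ for a single binary word $w$. Two travels that stay apart then read two shifted parts of $w$, and \eqref{eq:parity} says that these parts match except where a travel changes row. We thus need a word with no long approximate match with itself. This idea comes from the synchronization strings of Haeupler and Shahrasbi \cite{HS}; see also \cite{CHLSW} for small alphabets. The precise property we need is different from theirs, and we establish it directly.

Let $b\ge0$ be an integer and $L=10b+8$. A binary word $f_0f_1\cdots f_{11b+9}$ is a \emph{$b$-ladder} if there are integer sequences $p'_0,\dots,p'_L$ and $q'_0,\dots,q'_L$, with increments in $\{0,1\}$, such that
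$$p'_0=0,\qquad q'_L=b+2,\qquad q'_i-p'_i\ge2\quad(0\le i\le L),$$
and
\begin{equation}\label{eq:ladder}
f_{p'_i+i}+f_{q'_{i+1}+i}\equiv(p'_{i+1}-p'_i)+(q'_{i+1}-q'_i)\pmod 2\qquad(0\le i<L).
\end{equation}
For instance, the $0$-ladders are the four words of length $10$ with period $2$.

\begin{lemma}\label{lem:word}
There are binary words of every length in which no factor is a $b$-ladder for any $b\ge0$.
\end{lemma}

\begin{proof}
We first count the $b$-ladders. Since $p'_L\le b$ and $q'_0\ge2$, each of the two sequences has at most $b$ increments equal to $1$. Each sequence is determined by the positions of these increments, so there are at most
$$N_b=\sum_{a=0}^{b}\binom{10b+8}{a}$$
choices for it. Fix both sequences. The $L$ indices $q'_{i+1}+i$ are distinct and $q'_{i+1}+i>p'_i+i$. Hence \eqref{eq:ladder} determines $L$ of the $11b+10$ letters from earlier ones, and $b+2$ letters are free. There are thus at most $2^{b+2}N_b^2$ $b$-ladders.

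Next we estimate $N_b$. We have $N_0=1$. For $1\le a\le b$,
$$\binom{10b+8}{a-1}\Big/\binom{10b+8}{a}\le\frac{b}{9b+9}<\frac19,$$
so $N_b\le\frac98\binom{10b+8}{b}$. Furthermore,
$$\binom{10b+18}{b+1}\Big/\binom{10b+8}{b}=\frac{10b+9}{b+1}\prod_{i=1}^{9}\frac{10b+9+i}{9b+8+i}\le10\left(\frac{10}{9}\right)^9<26.$$
For $b\ge1$ this gives $N_b\le\frac98\cdot18\cdot26^{b-1}$, and so $N_b^2\le411\cdot676^{b-1}$.

Take $\beta=1.97$. Then $\beta^9>446$ and $\beta^{11}>2\cdot867$. Summing over all ladders $f$, we get
\begin{align*}
\sum_f\beta^{1-|f|}&\le\sum_{b\ge0}2^{b+2}N_b^2\,\beta^{-11b-9}
\le\frac{4}{446}\left(1+\frac{411}{867}\sum_{b\ge1}\left(\frac{676}{867}\right)^{b-1}\right)\\
&=\frac{4}{446}\left(1+\frac{411}{191}\right)<0.03=2-\beta.
\end{align*}
The result follows from Lemma \ref{lem:avoid}.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $d\ge2$ and $n\ge d+1$ be integers. Then, there is a matrix $A$ such that every tope of $M_A$ has size at most $10d-6$.
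\end{theorem}

\begin{proof}
Let $w_1\cdots w_{n+d-1}$ be a word given by Lemma \ref{lem:word}, and choose $A$ with $\sigma_{i,j}=w_{i+j}$. Let $\tau$ be a tope, with travels $(p_j)$ and $(q_j)$.

\emph{Wide columns.} We claim that every interval $I=\{k,\dots,k'\}$ of wide columns satisfies
\begin{equation}\label{eq:interval}
|I|\le10(q_{k'}-p_k)-12.
\end{equation}
Otherwise $k'-k\ge10(q_{k'}-p_k)-12$, and there is a least $L\in\{0,\dots,k'-k\}$ with $L\ge10(q_{k+L}-p_k)-12$. Since $q_{k+L}-p_k\ge2$, we have $L\ge8$. By minimality,
$$L-1<10(q_{k+L-1}-p_k)-12\le10(q_{k+L}-p_k)-12.$$
Hence $L=10b+8$, where $b=q_{k+L}-p_k-2\ge0$. Put
$$p'_i=p_{k+i}-p_k,\qquad q'_i=q_{k+i}-p_k,\qquad f_x=w_{p_k+k+x},$$
for $0\le i\le L$ and $0\le x\le11b+9$. The largest index of $w$ used here is $q_{k+L}+k+L-1\le n+d-1$. Equation \eqref{eq:parity} for $j=k+i$ becomes \eqref{eq:ladder}. So $w$ has a factor that is a $b$-ladder, a contradiction.

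\emph{Narrow columns.} Let $I_1,\dots,I_s$ be the maximal intervals of wide columns, from left to right; possibly $s=0$. Let $\alpha_i$ be the row of the top travel at the first column of $I_i$, and $\omega_i$ the row of the bottom travel at its last column. Put
$$R_i=\omega_i-\alpha_i\ge2,\qquad J_i=\{2\alpha_i+2,\dots,2\omega_i-2\},$$
so that $|J_i|=2R_i-3$.

A narrow column $k$ to the left of $I_i$ has $p_k\le\alpha_i$, so its level is at most $2\alpha_i+1$. A narrow column $k$ to the right of $I_i$ has $p_k\ge q_k-1\ge\omega_i-1$, so its level is at least $2\omega_i-1$. Thus no narrow column has its level in $J_i$.

There is a narrow column between $I_i$ and $I_{i+1}$, and it shows that $\omega_i-1\le\alpha_{i+1}$. Therefore the $J_i$ are pairwise disjoint subsets of $\{2,\dots,2d-2\}$, and
$$\sum_{i=1}^s(R_i-1)\le d-1.$$
By Lemma \ref{lem:narrow}, at most $4d-2\sum_i(2R_i-3)$ narrow columns border $\tau$.

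Adding the wide columns by means of \eqref{eq:interval}, we find that the size of $\tau$ is at most
$$4d-2\sum_{i=1}^s(2R_i-3)+\sum_{i=1}^s(10R_i-12)=4d+6\sum_{i=1}^s(R_i-1)\le10d-6.\qedhere$$
\end{proof}

\section{Large topes in arrangements of (pseudo)hyperplanes}\label{sec:lower}

\subsection{Proof of Theorem \ref{thm:tope}}
We use the notation of Subsection \ref{sec:simple}. Throughout this subsection, $E$ is a simple arrangement of $n\ge2d+1$ hyperplanes in $\mathbb S^d$, with $d\ge2$, and we assume for a contradiction that
\begin{equation}\label{eq:assume}
\text{every tope of $E$ has size at most $2d$.}
\end{equation}

For a vertex or an edge $F$ of $E$, let $K(F)$ be the closed tope of the arrangement $E\setminus Z(F)$ that contains $F$. This arrangement has at least $n-d\ge d+1$ hyperplanes, so (A1)--(A3) apply to $K(F)$. The vertices of $K(F)$ are the vertices $w$ of $E$ that lie in $K(F)$ and satisfy $Z(w)\cap Z(F)=\emptyset$. An edge of $K(F)$ may be a union of several edges of $E$.

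We say that an edge $\epsilon$ of $E$ \emph{runs from $a$ to $b$} if its endpoints have zero sets $Z(\epsilon)+a$ and $Z(\epsilon)+b$. As in the known case $n=2d+1$ \cite{Larman,CdS}, we start from faces of one tope that lie on disjoint sets of hyperplanes.

\begin{lemma}\label{lem:wedge}
Let $\epsilon$ be an edge of $E$ running from $a$ to $b$. Then, the following hold.
\begin{enumerate}[(i)]
\item Every vertex of $K(\epsilon)$ lies on $a$ or on $b$.
\item Every edge of $K(\epsilon)$ contained in neither $a$ nor $b$ has one endpoint on $a$ and the other on $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a vertex $w$ of $K(\epsilon)$ lies on neither $a$ nor $b$. Then $Z(w)$ is disjoint from $Z(\epsilon)\cup\{a,b\}$. Fill the zeros in the sign vector of $\epsilon$ with the corresponding signs of $w$. We obtain a tope of $E$ whose closure contains $w$ and both endpoints of $\epsilon$. By (A1), its size is at least $d+(d-1)+2=2d+1$, contrary to \eqref{eq:assume}. This proves (i).

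For an edge as in (ii), each endpoint lies on $a$ or on $b$ by (i). By (A1), the two endpoints do not both lie on $a$, nor both on $b$.
\end{proof}

The next lemma is obtained by applying Lemma \ref{lem:wedge} to all the edges of a line.

\begin{lemma}\label{lem:bisect}
Let $u$ be a vertex of $E$ and $a\in Z(u)$. Then, exactly half of the vertices of $K(u)$ lie on each side of $a$.
\end{lemma}

\begin{proof}
Let $S=Z(u)\setminus\{a\}$ and $m=n-d+1$. List the vertices of $L_S$ in cyclic order as $u_i$, $i\in\mathbb Z$, with $u_0=u$ and $u_{i+m}=-u_i$. Write $Z(u_i)=S+a_i$. Then $a_0=a$, $a_{i+m}=a_i$, and any $m$ consecutive $a_i$ are distinct. Let $K_i=K(\epsilon_i)$, where $\epsilon_i$ is the edge joining $u_i$ to $u_{i+1}$.

The topes $K_{i-1}$ and $K_i$ of $E\setminus S$ differ only in the sign of $a_i$. Hence they have the same set $V_i$ of vertices on $a_i$. By Lemma \ref{lem:wedge}(i), the vertex set of $K_i$ is $V_i\cup V_{i+1}$. Let $c_i(g)$ be the number of elements of $V_i$ on a hyperplane $g$, and put
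$$\theta_i=|V_i\cap V_{i+1}|=c_i(a_{i+1})=c_{i+1}(a_i).$$
Since $K_{i+m}=-K_i$, we have $\theta_{i+m}=\theta_i$.

By (A1) and Lemma \ref{lem:wedge}(ii), the edges of $K_i$ contained in neither $a_i$ nor $a_{i+1}$ form a perfect matching between $V_i\setminus V_{i+1}$ and $V_{i+1}\setminus V_i$. The zero sets of two matched vertices differ only by the exchange of $a_i$ and $a_{i+1}$. It follows that
$$|V_i|=|V_{i+1}|\qquad\text{and}\qquad c_i(g)=c_{i+1}(g)\quad\text{for all } g\notin\{a_i,a_{i+1}\}.$$
As $a_i$ does not occur among $a_{i+1},\dots,a_{i+m-1}$, we obtain
$$\theta_i=c_{i+1}(a_i)=c_{i+2}(a_i)=\dots=c_{i+m-1}(a_i)=c_{i+m-1}(a_{i+m})=\theta_{i+m-1}=\theta_{i-1}.$$

Finally, $a$ cuts $K(u)$ into $K_{-1}$ and $K_0$. The vertices of $K(u)$ are the vertices of these two topes that are not on $a$. They form the set $V_{-1}\setminus V_0$ on one side of $a$ and the set $V_1\setminus V_0$ on the other. These sets have the same cardinality, namely $|V_0|-\theta_{-1}=|V_0|-\theta_0$.
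\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tope}]
Choose a set $Y$ of $d-2$ hyperplanes. They meet in a $2$-sphere, which is all of $\mathbb S^2$ if $d=2$. The other hyperplanes induce a simple arrangement on this sphere, and by Levi's theorem it has a triangle $\Delta$. Let $a,b,c$ be the hyperplanes that carry the sides $\epsilon_a,\epsilon_b,\epsilon_c$ of $\Delta$. Each side is an edge of $E$ running between the other two of these hyperplanes. Let $u$ be the vertex of $\Delta$ on $a$ and $b$.

Orient every hyperplane outside $Y$ so that $\Delta$ is on its positive side. For $x\in\{a,b,c\}$, the tope $K(\epsilon_x)$ is the intersection of the closed positive sides of the hyperplanes outside $Y+x$. Likewise, $K(u)$ is the intersection of the closed positive sides of the hyperplanes outside $Y\cup\{a,b\}$.

Let $w$ be a vertex of $K(u)$ that is not on $c$. If $w$ were on the positive side of $b$, it would be a vertex of $K(\epsilon_a)$ lying on neither $b$ nor $c$, contrary to Lemma \ref{lem:wedge}(i). The same argument applies with $a$ and $b$ exchanged. Hence
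\begin{equation}\label{eq:minus}
\text{every vertex of $K(u)$ not on $c$ is on the negative side of both $a$ and $b$.}
\end{equation}
By (A2), there is such a vertex.

By Lemma \ref{lem:bisect}, both $a$ and $b$ bisect the vertex set of $K(u)$. So the number of vertices on the positive side of both equals the number on the negative side of both. Consequently, some vertex $v$ of $K(u)$ is on the positive side of $a$ and of $b$. By \eqref{eq:minus}, it lies on $c$. Write $Z(v)=S+c$, where $S$ is disjoint from $Y\cup\{a,b,c\}$.

The point $v$ lies in $K(\epsilon_c)$, in the interior of an edge $\gamma\subset L_S$ of this tope. By Lemma \ref{lem:wedge}(ii), one endpoint of $\gamma$ is on $a$ and the other on $b$. By (A3), $c$ meets $\gamma$ only at $v$, where it crosses it. So one endpoint $z$ of $\gamma$ is on the negative side of $c$. Exchanging $a$ and $b$ if necessary, we may assume that $Z(z)=S+a$.

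The point $v$ is also a vertex of $K(\epsilon_b)$. The edge of $K(\epsilon_b)$ that leaves $c$ at $v$ lies on $L_S$. Its other endpoint $z'$ is on the positive side of $c$, and $Z(z')=S+a$ by Lemma \ref{lem:wedge}(ii). Thus $z$ and $z'$ are distinct vertices with the same zero set, so $z'=-z$.

Now $|Y\cup S\cup\{a,b,c\}|=2d<n$, so there is a hyperplane $g$ outside this set. It contains neither $z$ nor $z'$. Since $z\in K(\epsilon_c)$ and $z'\in K(\epsilon_b)$, both points are on the positive side of $g$. This contradicts $z'=-z$, and so \eqref{eq:assume} is false.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dictionary} and Theorem \ref{thm:tope}, $h_0(X,d)\ge2d+1$ for every set $X$ of $n$ points in general position. The sets $X_A$ given by Theorems \ref{thm:linear} and \ref{thm:explicit} yield the two upper bounds. For $d=2,3$, the lower bound meets the upper bounds \eqref{eq:old-small} of \cite{GMR}.
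\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:faces}]
Projective transformations preserve general position, so all the polytopes involved are simplicial. By the Lower Bound Theorem \cite{Barnette} and the Upper Bound Theorem \cite{McMullen}, a simplicial $d$-polytope $P$ with $N$ vertices satisfies
$$f_k(P_d(N))\le f_k(P)\le f_k(C_d(N)).$$
Both bounds are nondecreasing in $N$, so the first assertion follows from Theorem \ref{thm:main}. Next,
$$f_{d-1}(P_d(2d+1))=(d-1)(2d+1)-(d+1)(d-2)=d^2+1.$$
Finally, a simplicial $3$-polytope with $N$ vertices has $2N-4$ facets, and $H_0(n,3)=7$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:radon}]
The condition $d\ge k-1$ means that $d+k+2\ge2k+1$. Apply \eqref{eq:gale} and Corollary \ref{cor:faces} in dimension $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:nbar}]
The lower bound is Theorem \ref{thm:tope} with $n=2d+1+t$. If $n>10d-6+t$, then Theorem \ref{thm:linear} gives an arrangement in which all topes have size less than $n-t$. For $d=3$, the same is true whenever $n>7+t$, by \eqref{eq:old-small} and Proposition \ref{prop:dictionary}.
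\end{proof}

\subsection{Two questions}
Theorem \ref{thm:main} shows that $H_0^*(d)=\max_nH_0(n,d)$ is finite, and that it lies between $2d+1$ and $10d-6$ for $d\ge2$.

\begin{remark}
The constant $10$ comes from the count in Lemma \ref{lem:word}. With $9$ in its place, the corresponding series diverges, because $(9^9/8^8)^2>2^9$.
\end{remark}

\begin{question}
Does $H_0^*(d)/d$ converge as $d\to\infty$, and if so, to which limit?
\end{question}

Since $\nu(d)\le H_0^*(d)$, the equality $H_0^*(d)=2d+1$ would imply Larman's conjecture. It would also answer the second half of Question 2 of \cite{GMR}, which we leave open. Larman's conjecture is known for $d=4$, so this is a natural first case. There we have $9\le H_0^*(4)\le16$.

\begin{question}
Is $H_0(n,4)=9$ for all $n\ge9$?
\end{question}

\end{document}
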